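\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[The Irreducible Quotient of the Polynomial Representation]
{The Irreducible Quotient of the Polynomial Representation of the Rational Double Affine Hecke Algebras of Classical Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
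We give a closed character formula for the irreducible quotient of the polynomial representation of the rational double affine Hecke algebras of types $B_n$, $C_n$ and $D_n$.
The coefficient of each standard module is, up to sign, a single binomial coefficient.
Together with the known non-resonant case, this covers all equal parameters, and all unequal parameters $(c,c_0)$ with $c$ a positive non-integral rational number and $c_0\geq0$.
The proof rests on an explicit family of canonical basis elements of $U_p^-(\widehat{\mathfrak{sl}}_2)$.
\end{abstract}

\maketitle

\section{Introduction}

The polynomial representation $V$ of a double affine Hecke algebra \cite{C05} is irreducible for generic parameters.
To describe its constituents at the other parameters is a basic problem of the theory; see \cite{C07}.

For type $GL_n$ the answer is given by wheel conditions.
Following \cite{FJMM}, Kasatani \cite{K} constructed a chain of subrepresentations at $t^{k+1}q^{r-1}=1$, found a basis of the smallest one, and determined the quotient by it for $n=k+1$.
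His conjecture that the chain is a composition series was established in \cite{En} and \cite{ES}.
The character of the top of the chain, in the rational degeneration, is also known \cite{Ro}, \cite{EGL}.

Much less is known for the other root systems, even about the top.
In the rational degeneration, $V$ has a unique irreducible quotient $L$, called the spherical module.
Its Hilbert series records the rank of the Dunkl pairing in each degree.
The parameters with $L\neq V$ were found in \cite{DJO}, those with $\dim L<\infty$ in \cite{VV} and \cite{Et}, and the support of $L$ in \cite{Et}.
The character of $L$ was computed in \cite{BEG} and \cite{CE} when $L$ has a Koszul resolution, and in \cite{Ro} for blocks of defect one.
Oblomkov and Yun \cite{OY} realized the finite-dimensional $L$ in the cohomology of affine Springer fibers, and expressed $\dim L$ as a sum, over alcoves, of ranks of operators on coinvariant algebras.
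For the classical types, \cite{RSVV}, \cite{Lo} and \cite{W} reduce all characters to the recursion for affine Kazhdan--Lusztig polynomials.
This recursion has product solutions when the two parameters are very far from equal \cite{I}.
As far as we know, no closed formula has been available for general equal parameters.

In this paper we find such a formula.
Let $V=\C[x_1,\dots,x_n]$ be the polynomial representation of type $B_n$.
The parameter $c$ is attached to the roots $x_i\pm x_j$, and $c_0$ to the roots $x_i$.
Equal parameters of type $B_n$ or $C_n$ mean $c_0=c$, and type $D_n$ is the case $c_0=0$.
We suppose that
\begin{equation}\label{eq:param}
c=d/e,\quad d\geq1,\quad e\geq2,\quad \gcd(d,e)=1,\quad c_0\geq0,
\end{equation}
and that some integer $s$ satisfies
\begin{equation}\label{eq:res}
c_0+cs\in\tfrac12+\Z,\qquad 0<c_0+cs<d.
\end{equation}
The inequalities only fix $s$ in its class modulo $e$.
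If there is no such $s$, the problem reduces to type $A$ (Remark \ref{rem:nonres}).

Here is the result for $0\leq s<e$, a range which contains all the equal parameters subject to (\ref{eq:res}).
We encode a bipartition $\lambda=(\lambda^0,\lambda^1)$ of $n$ by the set of beads
\begin{equation}\label{eq:beads}
\beta(\lambda)=\{(\lambda^i_k-k+is,\ i)\ ;\ k\geq1,\ i=0,1\}\subset\Z\times\{0,1\}.
\end{equation}
The second coordinate is called the color.
We cut $\Z\times\{0,1\}$ into $e$ {\it runners} according to the first coordinate modulo $e$, and order each runner by
\begin{equation}\label{eq:order}
\cdots<(x,1)<(x,0)<(x+e,1)<(x+e,0)<\cdots.
\end{equation}
For $\triv=((n),\emptyset)$, push the bead $(n-1,0)$ back along its runner as far as it goes, and call the result $\beta_0$.
We say that a runner is {\it positive} if its last bead in $\beta_0$ has the same color as the pushed bead has in $\beta_0$.

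\begin{thm}\label{thm:intro}
Assume $(\ref{eq:param})$, $(\ref{eq:res})$, $0\leq s<e$ and $n>s$. Then
\[
[L]=\sum_\lambda \varepsilon(\lambda)\binom{\kappa(\lambda)-1}{\kappa_+(\lambda)-1}[\Delta(\lambda)].
\]
The sum is over the bipartitions $\lambda$ of $n$ such that $\beta(\lambda)$ arises from $\beta_0$ by moving at most one bead within each runner.
Here $\kappa(\lambda)$ is the number of moved beads, $\kappa_+(\lambda)$ is the number of those on positive runners, and $\varepsilon(\lambda)$ is the sign of the permutation in Definition $\ref{defn:sign}$.
\end{thm}

The $\Delta(\lambda)$ are the standard modules, whose characters are elementary.
Hence the theorem gives the graded Weyl group character of $L$, whether or not $L$ is finite-dimensional.
Theorem \ref{thm:main} gives a formula of the same kind for all parameters (\ref{eq:param}), (\ref{eq:res}).

The proof has three steps.
First, we regard the classes of irreducible modules as Uglov's canonical basis of a Fock space, and we use the level-rank dual action of $U_p(\widehat{\mathfrak{sl}}_2)$.
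The relevance of this action to finite-dimensional modules is known from \cite{SV} and \cite{BL}.

Next, we consider the cyclic quiver with two vertices, and the function which assigns to a nilpotent representation a Gaussian binomial coefficient depending on its top.
These functions obey a four-term relation, which makes them bar invariant.
A degree estimate then shows that those we need belong to the canonical basis.
This is the main new step.

Finally, we apply one of these elements to $\beta_0$ and evaluate the coefficients as minors of a product of two elementary matrices.

The paper is organized as follows.
Section 2 recalls the algebra, the Fock space, and the results that we quote.
Section 3 states the general formula.
The canonical basis elements are constructed in Section 4, and the formula is proved in Section 5.
Section 6 treats equal parameters and gives examples.

\section{Rational double affine Hecke algebra and the Fock space}

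Nothing in this section is new.

\subsection{The algebra and its standard modules}
Let $W$ be the Weyl group of type $B_n$.
Write $s_{ij}^\mp$ and $s_i$ for the reflections in $x_i\mp x_j$ and $x_i$.
The rational double affine Hecke algebra is generated by $W$, the $x_i$, and the Dunkl operators
\[
D_i=\frac{\partial}{\partial x_i}
-c\sum_{j\neq i}\left(\frac{1-s^-_{ij}}{x_i-x_j}+\frac{1-s^+_{ij}}{x_i+x_j}\right)-c_0\frac{1-s_i}{x_i}
\]
acting on $V$.
For a bipartition $\lambda$ of $n$, let $\chi_\lambda$ be the irreducible character of $W$, let $\Delta(\lambda)$ be the standard module, and let $L(\lambda)$ be its irreducible quotient \cite{GGOR}.
Thus $V=\Delta(\triv)$ and $L=L(\triv)$. Put
\[
\deg\lambda=2c\Bigl(\binom n2-\mathrm{ct}(\lambda^0)-\mathrm{ct}(\lambda^1)\Bigr)+2c_0|\lambda^1|,
\]
where $\mathrm{ct}$ is the sum of the contents of the boxes.
If $[L]=\sum a_\lambda[\Delta(\lambda)]$ in the Grothendieck group, then the graded trace of $g\in W$ on $L$ is
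\begin{equation}\label{eq:char}
\frac{\sum_\lambda a_\lambda\chi_\lambda(g)z^{\deg\lambda}}{\det(1-zg)}.
\end{equation}

\begin{lem}\label{lem:top}
Let $c,c_0\geq0$. If $[\Delta(\triv)]$ has a non-zero coefficient in $[L(\mu)]$, then $\mu=\triv$.
\end{lem}
\begin{proof}
If $\lambda\neq\mu$ and $[\Delta(\lambda)]$ occurs in $[L(\mu)]$, then $\deg\lambda>\deg\mu$.
But $\deg\triv=0\leq\deg\mu$.
\end{proof}

\subsection{The Fock space}
The elements of $\Z\times\{0,1\}$ are called {\it sites}.
We write $y^+$ for the successor of a site $y$ in the order (\ref{eq:order}).
A {\it configuration} is a set $\beta$ of sites which contains $(x,i)$ for $x\ll0$ and omits it for $x\gg0$.
A site $y$ is {\it addable} if $y\in\beta$, $y^+\notin\beta$, and {\it removable} if $y\notin\beta$, $y^+\in\beta$.
When we count beads, or add up their first coordinates, we discard the sites with $x<-R$ for a fixed large $R$.

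Let $\FF$ be the free $\Z[p^{\pm1}]$-module with basis $\ket\beta$. For $i=0,1$, set
\begin{equation}\label{eq:F}
F_i\ket\beta=\sum_{y=(x,i)\ \mathrm{addable}}p^{N(\beta,y)}\ket{\beta\setminus\{y\}\cup\{y^+\}}.
\end{equation}
Here $N(\beta,y)$ is the number of addable sites $(x',i)$ with $x'>x$, minus the number of removable ones.

\begin{thm}[\cite{U}]\label{thm:U}
The operators $F_i$, together with operators $E_i$ which move a bead back to a removable site of color $i$, make $\FF$ an integrable $U_p(\widehat{\mathfrak{sl}}_2)$-module.
The $\ket\beta$ give a lower crystal basis at $p=0$.
There is a unitriangular bar involution of $\FF$ which inverts $p$ and commutes with $E_i,F_i$.
It preserves the number of beads on each runner, the number of each color, and the sum of the first coordinates.
For each $\beta$ there is a unique bar invariant $G(\beta)\in\ket\beta+\sum_{\beta'}p\Z[p]\ket{\beta'}$.
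\end{thm}

In the notation of \cite{U}, this is the dual action of level $e$, with $p=-q^{-1}$ and $G=G^-$.
We write $G(\beta(\mu))=\sum_\lambda d_{\lambda\mu}(p)\ket{\beta(\lambda)}$.

\begin{thm}[\cite{RSVV}, \cite{Lo}, \cite{W}]\label{thm:RSVV}
Under $(\ref{eq:param})$ and $(\ref{eq:res})$, we have
\[
[L(\mu)]=\sum_\lambda d_{\lambda\mu}(-1)[\Delta(\lambda)].
\]
\end{thm}

The dictionary of parameters is as follows; see \cite{W} for general $d$.
By the first condition in (\ref{eq:res}), a box of content $k$ in $\lambda^i$ has residue $k+is$ modulo $e$.
Boxes of equal residue are ordered by $ck-ic_0$.
By the second condition, this is the order by $k+is$ with ties won by $\lambda^0$, which is Uglov's order for the charge $(0,s)$.

\subsection{Canonical basis}
Let $U^-$ be the $\mathbb{Q}(p)$-algebra generated by $F_0,F_1$ in $U_p(\widehat{\mathfrak{sl}}_2)$, and let $\mathbf B$ be its canonical basis.

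\begin{thm}[{\cite[\S8]{Kas}, \cite[25.2.6]{Lu2}}]\label{thm:extremal}
Let $u$ be an extremal vector belonging to the canonical basis of an irreducible integrable highest weight module.
For $b\in\mathbf B$, the vector $bu$ is zero or belongs to that canonical basis.
\end{thm}

We realize $U^-$ by functions on nilpotent representations
\[
M=(\phi_0:M_0\to M_1,\ \phi_1:M_1\to M_0)
\]
over a field with $q=p^{-2}$ elements.
Each $M$ is a direct sum of uniserial representations, which we call {\it segments}.
A segment is determined by its length and by the vertex of its top, called its color.
For functions $f,g$ supported in total dimensions $N',N''$, put
\[
(f*g)(M)=\sum_{M'\subset M}f(M')g(M/M'),\qquad fg=p^{N'N''}f*g.
\]
The structure constants are polynomials in $q$ \cite{Guo}, so we may treat $p$ as an indeterminate.
Sending $F_i$ to the characteristic function of the simple representation $S_i$ embeds $U^-$ in this algebra \cite{Ri}, \cite{Gr}.

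Let $O_M$ be the orbit of $M$, and let $\langle M\rangle$ be $p^{\dim O_M}$ times its characteristic function.
By \cite{Lu1}, the basis $\mathbf B$ consists of elements
\begin{equation}\label{eq:bM}
b_M\in\langle M\rangle+\sum_{\dim O_{M'}<\dim O_M}p\Z[p]\langle M'\rangle,
\end{equation}
where $M$ runs over the aperiodic representations.
Suppose $M$ has total dimension $N$ and has $m_k$ segments of length at least $k$.
Then $O_M$ has half the dimension of the nilpotent $GL_N$-orbit containing it \cite{KR}, that is,
\begin{equation}\label{eq:dim}
2\dim O_M=N^2-\sum_{k\geq1}m_k^2.
\end{equation}

\section{Irreducible quotient described by moves of beads}

From now on we assume (\ref{eq:param}) and (\ref{eq:res}). Write
\[
n=eA+a,\qquad s=eh+b,\qquad 0\leq a,b<e.
\]
Since $c_0\geq0$, we have $s<e$, and so $h\leq0$.

\begin{defn}\label{defn:beta0}
We obtain $\beta_0$ from $\beta(\triv)$ by moving the bead $(n-1,0)$ back to a site $y_*$, and we define an integer $j_*$, as follows:
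\[
\begin{array}{lll}
y_*=(a-1,\,0), & j_*=0, & \mbox{if $a\leq b$},\\
y_*=(a-1+eh,\,1), & j_*=-h-1, & \mbox{if $a>b$}.
\end{array}
\]
\end{defn}

\begin{lem}\label{lem:beta0}
On each runner, the beads of $\beta_0$ of color $i$ are the $(x,i)$ with $x\leq x_i$, for some $x_0,x_1$ in the residue class of that runner.
The imbalance $(x_0-x_1)/e$ equals $-h$ or $-h-1$.
\end{lem}
\begin{proof}
Delete $(n-1,0)$ from $\beta(\triv)$.
On the runner of $\rho\in\{-1,0,\dots,e-2\}$ we then have $x_0=\rho-e$.
We have $x_1=\rho+eh$ if $\rho<b$, and $x_1=\rho+eh-e$ otherwise.
Thus the imbalance is $-h-1$ if $\rho<b$, and $-h$ otherwise.
The site $y_*$ lies on the runner $\rho=a-1$, and is the first empty site of its color.
Filling it raises the imbalance by one if $\rho<b$, and lowers it by one otherwise.
\end{proof}

\begin{defn}
A bipartition $\lambda$ of $n$ is {\it admissible} if there are disjoint intervals $[y_1,y_1'],\dots,[y_\kappa,y_\kappa']$, each within one runner, with $\kappa\geq1$, $y_k\in\beta_0$, $y_k'\notin\beta_0$ and
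\[
\beta(\lambda)=\beta_0\setminus\{y_1,\dots,y_\kappa\}\cup\{y_1',\dots,y_\kappa'\}.
\]
The intervals are determined by $\lambda$. We put $\kappa(\lambda)=\kappa$ and
\begin{align*}
w(\lambda)={}&\#\{\mbox{beads of $\beta_0$ of color $0$ in $\textstyle\bigcup_k[y_k,y_k']$}\}\\
&-\#\{\mbox{beads of $\beta_0$ of color $1$ in $\textstyle\bigcup_k(y_k,y_k']$}\}.
\end{align*}
\end{defn}

\begin{defn}\label{defn:sign}
List the beads of a configuration $\beta$ with $x\geq-R$ in two ways.
The first list has the beads of color $0$ by decreasing $x$, followed by those of color $1$ by decreasing $x$.
The second list takes the runners in a fixed order and reads each one backwards.
Let $\sgn\beta$ be the sign of the permutation relating the two lists.
For admissible $\lambda$, put
\[
\varepsilon(\lambda)=\sgn\beta(\lambda)\cdot\sgn\beta(\triv).
\]
\end{defn}

The two configurations have equally many beads of each color and on each runner.
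Hence $\varepsilon(\lambda)$ depends neither on $R\gg0$ nor on the order of the runners.

\begin{thm}\label{thm:main}
If $n\leq b$, then $L=V$. If $n>b$, then
\[
[L]=\sum_{\lambda\ \mathrm{admissible}}\varepsilon(\lambda)
\binom{\kappa(\lambda)-1}{w(\lambda)-j_*-1}[\Delta(\lambda)].
\]
\end{thm}

The next two sections contain the proof.

\begin{rem}\label{rem:nonres}
Suppose that no integer satisfies (\ref{eq:res}).
Then category $\mathcal O$ decomposes into products of categories of type $A$ \cite{Ro}, \cite{W}, and the answer is known \cite{LT}, \cite{EGL}.
Namely, $[L]=\sum_\nu a_\nu[\Delta(\nu,\emptyset)]$, where $\sum_\nu a_\nu s_\nu$ is the Schur expansion of $h_a(X_1,X_2,\dots)\,h_A(X_1^e,X_2^e,\dots)$.
\end{rem}

\section{Explicit elements of the canonical basis}

For $k\in\Z$ put $[k]=(q^k-1)/(q-1)$ and $\{k\}=p^{k-1}[k]=(p^k-p^{-k})/(p-p^{-1})$.
The Gaussian coefficient $\qb Nr\in\Z[q]$ is zero unless $0\leq r\leq N$.

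For a representation $M$, let $t_i$ be the number of its segments of color $i$.
Thus $t_0=\dim\operatorname{coker}\phi_1$ and $t_1=\dim\operatorname{coker}\phi_0$.
Put $m=t_0+t_1$.

\begin{defn}
Let $\gamma=(\gamma_0,\gamma_1)\neq0$ be a dimension vector and let $j\in\Z$.
We define functions on the representations of dimension $\gamma$ by
\[
y^j_\gamma(M)=\qb{m-1}{t_0-1-j},\qquad Y^j_\gamma=p^{D(\gamma,j)}y^j_\gamma,
\]
where $D(\gamma,j)=2\gamma_0\gamma_1+j\gamma_0-(j+1)\gamma_1-j(j+1)$.
\end{defn}

We write $\delta=\gamma_0-\gamma_1$ and $N=\gamma_0+\gamma_1$.
Exchanging the two vertices sends $Y^j_{(\gamma_0,\gamma_1)}$ to $Y^{-1-j}_{(\gamma_1,\gamma_0)}$.

\begin{lem}[Key Lemma]\label{lem:key}
Let $N\geq2$, $\gamma_0\geq1$ and $\gamma'=(\gamma_0-1,\gamma_1)$. Then
\begin{equation}\label{eq:key}
Y^j_{\gamma'}F_0-F_0Y^{j+2}_{\gamma'}=\{j+2\}Y^{j+1}_\gamma+\{j+2-\delta\}Y^{j+2}_\gamma.
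\end{equation}
\end{lem}

\begin{proof}
Fix $M$ of dimension $\gamma$, and put
\[
r=t_0-1-j,\qquad \sigma=\dim\ker\phi_0=t_1+\delta,\qquad
u=\dim\frac{\ker\phi_0+\operatorname{im}\phi_1}{\operatorname{im}\phi_1}.
\]
The number $u$ counts the direct summands $S_0$ of $M$.
In particular $m\geq2$ if $u>0$.

A subrepresentation with quotient $S_0$ is a hyperplane of $M_0$ containing $\operatorname{im}\phi_1$.
There are $[t_0]$ of these.
The $[t_0-u]$ which contain $\ker\phi_0$ have top $(t_0-1,t_1+1)$.
The other $q^{t_0-u}[u]$ have top $(t_0-1,t_1)$.
By the $q$-Pascal rule,
\[
(y^j_{\gamma'}*F_0)(M)=[t_0]\qb{m-1}{r-1}-q^{t_0-u+m-r}[u]\qb{m-2}{r-2}.
\]

A subrepresentation $S_0$ is a line in $\ker\phi_0$.
For the $[\sigma-u]$ lines inside $\operatorname{im}\phi_1$, the quotient has top $(t_0,t_1)$.
For the other $q^{\sigma-u}[u]$ lines, it has top $(t_0-1,t_1)$.
By the other $q$-Pascal rule,
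\[
(F_0*y^{j+2}_{\gamma'})(M)=[\sigma]\qb{m-1}{r-2}-q^{\sigma-u+r-2}[u]\qb{m-2}{r-2}.
\]

We have $(t_0+m-r)-(\sigma+r-2)=2j+4-\delta$.
Hence the terms with $u$ cancel in $y^j_{\gamma'}*F_0-q^{2j+4-\delta}F_0*y^{j+2}_{\gamma'}$.
To simplify the remaining terms, we use
\begin{gather*}
[t_0]=[j+2]+q^{j+2}[r-1],\qquad
[r-1]\qb{m-1}{r-1}=[m-r+1]\qb{m-1}{r-2},\\
[m-r+1]=[j+2-\delta]+q^{j+2-\delta}[\sigma].
\end{gather*}
The result is
\begin{equation}\label{eq:raw}
y^j_{\gamma'}*F_0-q^{2j+4-\delta}F_0*y^{j+2}_{\gamma'}
=[j+2]\,y^{j+1}_\gamma+q^{j+2}[j+2-\delta]\,y^{j+2}_\gamma.
\end{equation}
Finally,
\[
D(\gamma',i)+N-1=D(\gamma,i)-i+\delta-1,\qquad D(\gamma,i)-D(\gamma,i+1)=2i+2-\delta.
\]
So (\ref{eq:raw}), multiplied by $p^{D(\gamma,j)-j+\delta-1}$, is (\ref{eq:key}).
\end{proof}

\begin{lem}\label{lem:bar}
Every $Y^j_\gamma$ lies in $U^-$ and is bar invariant.
\end{lem}
\begin{proof}
We argue by induction on $N$.
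For $N=1$ the element is $F_0$, $F_1$ or zero.
Let $N\geq2$.
By the symmetry we may suppose $\delta\geq0$, so that $\gamma_0\geq1$.
The left side of (\ref{eq:key}) is a bar invariant element of $U^-$, and $Y^i_\gamma=0$ for $|i|>N$.

For $i\geq0$, take $j=i-1$.
Since $\{i+1\}\neq0$, the claim for $Y^{i+1}_\gamma$ implies the claim for $Y^i_\gamma$.
For $i<0$, take $j=i-2$.
Since $\{i-\delta\}\neq0$, the claim for $Y^{i-1}_\gamma$ implies the claim for $Y^i_\gamma$.
\end{proof}

\begin{lem}\label{lem:degree}
Let $|\delta|\leq1$.
The coefficient of every $\langle M\rangle$ in $Y^j_\gamma$ lies in $\Z[p]$.
Its constant term is $1$ for at most one $M$, and $0$ for all the others.
\end{lem}

\begin{proof}
Put $r=t_0-1-j$. We may suppose $0\leq r\leq m-1$.
The lowest term of the coefficient is $p^\nu$, where
\[
\nu=D(\gamma,j)-\dim O_M-2r(m-1-r).
\]
Set $\xi=t_0-t_1-1-2j$, $X=|\xi|$ and $\eta=2j+1-\delta$.
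Then $4r(m-1-r)=(m-1)^2-X^2$, so $X\leq m-1$.
By (\ref{eq:dim}), in which $m_1=m$, we obtain
\begin{align}
2\nu&=(m-1)+X^2+\sum_{k\geq2}m_k(m_k-1)-\frac{\eta^2+\delta^2-1}2\notag\\
&=(m-1-X)+\sum_{k\geq3}m_k(m_k-1)
+\frac{(X+m_2)^2-\eta^2}2+\frac{(X+1-m_2)^2-\delta^2}2.\label{eq:nu}
\end{align}
The radical of $M$ is a sum of $m_2$ segments, and its two dimensions differ by $\delta-(t_0-t_1)=-(\xi+\eta)$.
Therefore
\begin{equation}\label{eq:rad}
|\xi+\eta|\leq m_2,\qquad\mbox{and so}\qquad |\eta|\leq X+m_2.
\end{equation}
Thus the first three terms of (\ref{eq:nu}) are non-negative.

The last term is negative only if $|\delta|=1$ and $m_2=X+1$.
In that case $\eta$ is even and $X+m_2$ is odd.
Hence $X+m_2\geq|\eta|+1$, and the last two terms add up to at least $|\eta|$.
This proves $\nu\geq0$.

Now let $\nu=0$.
If $\eta=0$, then $|\delta|=1$, and the above forces $X=0$ and $m=1$.
So $M$ is the only segment of dimension $\gamma$.

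If $\eta\neq0$, all four terms of (\ref{eq:nu}) vanish.
Thus $X=m-1$, $m_3\leq1$, $X+m_2=|\eta|$ and $|m-m_2|=|\delta|$.
As $m_2\leq m$, these equations determine $m$ and $m_2$.
Equality holds in (\ref{eq:rad}).
Hence all segments of the radical have odd length and one color, which is determined by the sign of $\eta$.
So the $m_2$ segments of $M$ of length at least $2$ have even length and a prescribed color, and at most one of them is longer than $2$.
There remain $|\delta|$ segments of length $1$, whose color is determined by $\delta$.
Therefore $M$ is unique.
\end{proof}

\begin{prop}\label{prop:canonical}
If $|\gamma_0-\gamma_1|\leq1$, then $Y^j_\gamma\in\mathbf B\cup\{0\}$ for every $j$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:bar}, $Y^j_\gamma=\sum c_Mb_M$ with bar invariant $c_M\in\mathbb Q(p)$.
By (\ref{eq:bM}) and Lemma \ref{lem:degree}, $c_M$ lies in $\Z[p]$ and is congruent modulo $p$ to the coefficient of $\langle M\rangle$.
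A bar invariant element of $\Z[p]$ is a constant.
Hence at most one $c_M$ is non-zero, and it equals $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first show that $\mathbf B$ acts well on $\beta_0$.

\begin{lem}\label{lem:start}
For $b'\in\mathbf B$, the vector $b'\ket{\beta_0}$ is zero or of the form $G(\beta)$.
\end{lem}

\begin{proof}
Consider a runner as in Lemma \ref{lem:beta0}, with imbalance $k$.
In color $1$ it has $\max(-k,0)$ addable and $\max(k,0)$ removable sites.
In color $0$ it has $\max(k+1,0)$ addable and $\max(-k-1,0)$ removable sites.

Suppose that the imbalances of a configuration $\beta$ of this form lie in a set of two consecutive integers, but not all in $\{-1,0\}$.
Then for some color $i$ there are $l>0$ removable sites and no addable site.
Move back all $l$ beads, and call the result $\beta'$.
Then $E_i\ket{\beta'}=0$ and $\ket\beta=F_i^{(l)}\ket{\beta'}$, and $l$ is the length of this $i$-string.
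The imbalances change by $k\mapsto-k$ or by $k\mapsto-2-k$.
So they again lie in a set of two consecutive integers, and $\sum|2k+1|$ decreases.

Starting from $\beta_0$, we reach in this way a configuration $\beta_*$ whose imbalances lie in $\{-1,0\}$.
It fills an initial interval of each runner.
Hence $\ket{\beta_*}$ is a highest weight vector, and $\ket{\beta_0}$ is an extremal vector in the canonical basis of the submodule that it generates.

Any other configuration with the same number of beads on each runner arises from $\beta_*$ by forward moves.
So it has a larger sum of first coordinates, or a different number of beads of color $0$.
By Theorem \ref{thm:U}, $\ket{\beta_*}$ is therefore bar invariant.
The canonical basis vectors of the submodule are then bar invariant in $\FF$.
Each is congruent to some $\ket\beta$ modulo $p$, because the $\ket\beta$ give a crystal basis.
So they are of the form $G(\beta)$, and Theorem \ref{thm:extremal} finishes the proof.
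\end{proof}

The next lemma lets us pass from $p=-1$ to $p=1$.

\begin{lem}\label{lem:parity}
Suppose that $G(\beta)=\sum_{\beta'} d_{\beta'}(p)\ket{\beta'}$ lies in $U^-\ket{\beta_0}$.
Then $d_{\beta'}(-p)=\sgn\beta\cdot\sgn\beta'\cdot d_{\beta'}(p)$.
\end{lem}

\begin{proof}
Move one bead of a configuration $\beta''$ from $y$ to $y^+$.
Let $(x,0)$ and $(x',1)$ be these two sites, in either order.
In (\ref{eq:F}), the exponent $N(\beta'',y)$ is, up to sign, the number of beads of color $0$ beyond $x$ minus the number of beads of color $1$ beyond $x'$.

In the second list of Definition \ref{defn:sign}, the moved bead keeps its place.
In the first list, it jumps over the beads of color $0$ before $x$ and the beads of color $1$ beyond $x'$.
So $\sgn$ is multiplied by $\pm(-1)^{N(\beta'',y)}$, where $\pm$ depends only on the color of $y$ and on the number of beads of color $0$.

Let $\psi$ be the additive map which replaces $p$ by $-p$ and $\ket{\beta''}$ by $\sgn\beta''\,\ket{\beta''}$.
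We have shown that $\psi$ fixes each $F_{i_1}\cdots F_{i_N}\ket{\beta_0}$ up to sign.
These vectors are bar invariant by Lemma \ref{lem:start}.
Hence $\psi$ commutes with the bar involution on their span.
By the uniqueness in Theorem \ref{thm:U}, $\psi G(\beta)=\sgn\beta\cdot G(\beta)$.
\end{proof}

Let $\gamma$ count the steps from $y_*$ to $(n-1,0)$, according to the color of the site that is left. Explicitly,
\[
\gamma=(A,A)\quad\mbox{if $a\leq b$},\qquad \gamma=(A-h,A-h+1)\quad\mbox{if $a>b$}.
\]
We have $\gamma=0$ exactly when $n\leq b$.
A step from color $0$ adds $e$ to the first coordinate, a step from color $1$ keeps it, and every step changes the color.
Hence a configuration obtained from $\beta_0$ by forward steps is $\beta(\lambda)$ for a bipartition $\lambda$ of $n$ if and only if the steps are counted by $\gamma$.

\begin{lem}\label{lem:minor}
Let $n>b$.
At $p=1$, the coefficient of $\ket{\beta(\lambda)}$ in $Y^j_\gamma\ket{\beta_0}$ is $\binom{\kappa(\lambda)-1}{w(\lambda)-j-1}$ if $\lambda$ is admissible, and $0$ otherwise.
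\end{lem}

\begin{proof}
At $p=1$, the space $\FF$ is a semi-infinite wedge space, with the factors ordered runner by runner, and each $F_i$ acts as a derivation.
Let $\pi:\beta_0\to\beta(\lambda)$ run over the bijections which move each bead weakly forward on its runner and fix all but finitely many beads.
Let $M_\pi$ be the representation with one segment of color $i$ and length $l$ for each bead that starts at color $i$ and makes $l>0$ steps.

At $p=1$, the value of $F_{i_1}\cdots F_{i_N}$ on $M$ counts the ways to remove the tops of the segments of $M$ one at a time, with colors $i_N,\dots,i_1$.
So by the Leibniz rule, the coefficient of $\ket{\beta(\lambda)}$ in $f\ket{\beta_0}$ is
\begin{equation}\label{eq:leibniz}
\sum_\pi\sgn(\pi)f(M_\pi)
\end{equation}
when $f$ is a monomial.
By linearity the same holds for $f=Y^j_\gamma$, which lies in the integral form of $U^-$ by Proposition \ref{prop:canonical}.

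Put $\Phi(M)=(1+\zeta^{-1})^{t_0}(1+\zeta)^{t_1}$.
At $p=1$, the number $Y^j_\gamma(M)$ is the coefficient of $\zeta^{-j-1}$ in the Laurent polynomial $\Phi(M)/(1+\zeta)$.
Thus it is enough to evaluate (\ref{eq:leibniz}) for $f=\Phi$.

Let $\zeta_y=\zeta^{-1}$ if $y$ has color $0$, and $\zeta_y=\zeta$ if $y$ has color $1$.
Since $\Phi$ is multiplicative, (\ref{eq:leibniz}) is a minor of the matrix $y\mapsto y+(1+\zeta_y)\sum_{y'>y}y'$.
This matrix is the product $CB$, where
\[
B:y\mapsto y+\zeta_y\,y^+,\qquad C:y\mapsto\sum_{y'\geq y}y'.
\]
(These are a whirl and a curl in the sense of \cite{LP}.)

We apply the Cauchy--Binet formula on one runner.
Let $u_1<u_2<\cdots$ be the beads of $\beta_0$ and $z_1<z_2<\cdots$ those of $\beta(\lambda)$.
The minor is a sum over the sequences $v_k\in\{u_k,u_k^+\}$ with $v_k\leq z_k<v_{k+1}$.
Each $k$ with $v_k=u_k^+$ contributes a factor $\zeta_{u_k}$.
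Such a sequence exists only if $u_k\leq z_k\leq u_{k+1}$ for all $k$.
This condition, on all runners, says that $\lambda$ is admissible.
When it holds, there are three cases.
\begin{itemize}
\item If $z_k=u_k$, then $v_k=u_k$, and the factor is $1$.
\item If $z_{k-1}=u_k$, then $v_k=u_k^+$, and the factor is $\zeta_{u_k}$. These $u_k$ are the beads in the interiors of the intervals of $\lambda$.
\item Otherwise both choices are allowed, and the factor is $1+\zeta_{u_k}$. These $u_k$ are the left ends of the intervals.
\end{itemize}
The product is $(1+\zeta)^{\kappa(\lambda)}\zeta^{-w(\lambda)}$, which proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
If $n\leq b$, then $\beta_0=\beta(\triv)$.
Lemma \ref{lem:start} with $b'=1$ gives $G(\beta_0)=\ket{\beta_0}$, and so $L=V$.

Let $n>b$.
The bipartition $\triv$ is admissible, with the single interval $[y_*,(n-1,0)]$.
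If $a\leq b$, its left end has color $0$ and its interior has no bead, so $w(\triv)=1$.
If $a>b$, its left end has color $1$ and its interior has exactly $-h$ beads, all of color $0$, so $w(\triv)=-h$.
In both cases $w(\triv)=j_*+1$.

Put $G=Y^{j_*}_\gamma\ket{\beta_0}$.
By Lemma \ref{lem:minor}, the coefficient of $\ket{\beta(\triv)}$ in $G$ is $1$ at $p=1$.
In particular $G\neq0$.
By Proposition \ref{prop:canonical} and Lemma \ref{lem:start}, $G=G(\beta(\mu))$ for a bipartition $\mu$ of $n$.
Lemma \ref{lem:parity} gives $d_{\triv,\mu}(-1)=\pm1$.
So $\mu=\triv$ by Theorem \ref{thm:RSVV} and Lemma \ref{lem:top}.

Using Lemma \ref{lem:parity} again, we get $d_{\lambda,\triv}(-1)=\varepsilon(\lambda)d_{\lambda,\triv}(1)$.
The formula now follows from Theorem \ref{thm:RSVV} and Lemma \ref{lem:minor}.
\end{proof}

\section{The case of equal parameters}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
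Here $h=0$ and $b=s$.
By Lemma \ref{lem:beta0}, $\beta_0$ fills an initial interval of each runner, so it is the configuration of the Introduction.
Each runner carries at most one interval of an admissible $\lambda$, and any move of one bead to an empty site of its runner is allowed.

The beads in such an interval are consecutive and end with the last bead of the runner.
Their colors alternate.
So the interval contributes $1$ to $w(\lambda)$ if that last bead has color $0$, and $0$ otherwise.

If $a\leq s$, then $j_*=0$ and $y_*$ has color $0$, so $w=\kappa_+$.
If $a>s$, then $j_*=-1$ and $y_*$ has color $1$, so $w=\kappa-\kappa_+$.
In both cases the binomial coefficient of Theorem \ref{thm:main} is $\binom{\kappa-1}{\kappa_+-1}$.
\end{proof}

\begin{cor}
Let $c=d/e>0$ be in lowest terms, with $e$ even.
The character of $L$ with equal parameters $c$ is given by $(\ref{eq:char})$ and Theorem $\ref{thm:intro}$, with
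\[
s=e/2-1\quad\mbox{in types $B_n$ and $C_n$},\qquad s=e/2\quad\mbox{in type $D_n$},
\]
provided that $n>s$. If $n\leq s$, then $L=V$.
\end{cor}
\begin{proof}
For $c_0=c$ and for $c_0=0$, the stated $s$ gives $c_0+cs=d/2$, and $d$ is odd.
For $c_0=0$ the Dunkl operators are those of type $D_n$.
Hence the Dunkl pairing and its radical are the same for the two types.
\end{proof}

For odd $e\geq3$, Remark \ref{rem:nonres} applies.
For all other values of $c$, the module $V$ with equal parameters is irreducible \cite{DJO}.
So the character of $L$ is now explicit for every classical Weyl group with equal parameters.

In the examples we write $(\lambda^0|\lambda^1)$ for $[\Delta(\lambda^0,\lambda^1)]$.

\begin{ex}
For $D_3$ and $c=1/2$, we get $[L]=(3|\emptyset)-(1|2)+(\emptyset|21)$.
The Hilbert series is $(1+2z)/(1-z)$, that of the three coordinate axes.
Under $D_3=A_3$, this is the locus where four points collide in two pairs.
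It is the rational limit of the double wheel locus of \cite{K} for $(k,r)=(1,2)$.
\end{ex}

\begin{ex}
For $B_3$ and $c=c_0=1/2$, we get
\[
[L]=(3|\emptyset)-(2|1)-(\emptyset|3)+(1|2)-(11|1)+(1|11)+(111|\emptyset)-(\emptyset|111).
\]
The graded dimensions are $1,3,6,6,6,3,1$, and $\dim L=26$.
\end{ex}

\begin{ex}
For $D_4$ and $c=1/2$, we get
\begin{align*}
[L]={}&(4|\emptyset)-(3|1)-(1|3)+(\emptyset|31)+(2|2)-(22|\emptyset)-(\emptyset|22)\\
&+(211|\emptyset)+(11|11)-(111|1)-(1|111)+(\emptyset|1111).
\end{align*}
The graded dimensions are $1,4,10,12,12,12,10,4,1$, and $\dim L=66$.
The terms $(3|1)$ and $(1|3)$ are the two spaces of cubic singular vectors observed in \cite{BEG}.
\end{ex}

We have determined only the top of $V$.
The full composition series in types $B$, $C$ and $D$ is not obtained here, and neither is the character of $L$ for $c_0<0$ or for $c\in\Z$, $c_0\in\frac12+\Z$.

\end{document}
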